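\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}[1]{\lVert #1\rVert_{\mathrm{OPT}}}
\newcommand{\inner}[1]{\langle #1\rangle}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Apx}{\operatorname{Apx}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\dist}{\operatorname{dist}}

\title{Boosting Transshipment by Tracking the Cost of One Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Transshipment asks for the cheapest way to route a demand through an
undirected graph without capacities. Zuzic showed that any oracle returning
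$\alpha$-approximate dual solutions can be boosted to accuracy $1+\eps$ with
$\tilde O(\eps^{-2}\alpha^2)$ queries. That proof searches for the optimal value
and passes each guess to a general feasibility solver, which is analyzed
through the smooth maximum.

We give a direct proof. We keep one positive flow, and in each round we shrink
it and tilt it toward the oracle's answer on the unrouted demand. The analysis
compares the cost of the whole flow with its cost on one arc. This gives a
single inequality, from which the boosting theorem follows with its original
bound of $4\eps^{-2}\alpha^2\ln(2m)$ rounds.

With a fixed shrinking rate, the same inequality certifies a near-optimal
primal-dual pair after one run. That run needs no search for the optimum, no
normalization and no stopping test.
\end{abstract}

\section{Introduction}

In the \emph{transshipment} problem, each node $x$ of a weighted undirected
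graph has a surplus $d(x)$ of some commodity, with negative values denoting
deficits. The surpluses sum to zero. Shipping one unit across an edge costs the
weight of the edge, and we want to balance all nodes as cheaply as possible.

\begin{example}
With one unit of surplus at $s$ and one unit of deficit at $t$, the optimum is
the distance from $s$ to $t$. If $d$ is the difference of two probability
distributions, the optimum is their earth mover's distance.
\end{example}

The problem is useful for parallel and distributed shortest
paths~\cite{BFKL,Li} because it can be \emph{boosted}: a crude solver, called
repeatedly, yields an accurate one. Zuzic~\cite{Zuzic} proved that the crude
solver may be any black box that returns approximately optimal dual solutions.
The central statement, Lemma~11 of that paper, takes a guess $g$ for the
optimum. It returns either a dual solution of value at least $g$ or a flow of
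cost at most $g$ that nearly routes the demand. Corollary~12 there turns this
into a $(1+\eps)$-approximation. We reprove both in full, as
Theorem~\ref{thm:guess} and Corollary~\ref{cor:residual}.

Our main point is that the weights of a multiplicative update can be the flow
itself, left unnormalized. Their total is then the primal objective, and its
change in a round is given by an exact identity. Shrinking the flow at a fixed
rate plays the role of minimizing this objective, so the algorithm does not
have to be told the optimum.

\medskip\noindent\textbf{Comparison with Zuzic~\cite{Zuzic}.}
This is the simplest earlier proof we know of, and it is the one invoked in
later work such as~\cite{Fox}. It rewrites transshipment as a feasibility
task, reduces that to a canonical optimization task, and relaxes the latter to
a smooth task. Each task has its own linearization, and the last step rests on
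a Hessian bound for log-sum-exp. A binary search over $g$ surrounds the whole
procedure. Here Lemma~\ref{lem:main} replaces all of these steps, and its only
analytic input is $z-z^2\le\ln(1+z)\le z$. Substituting a textbook regret
bound into~\cite{Zuzic} would remove the Hessian, but it would leave the
reduction to feasibility, the failure test in every round and the search.

\medskip\noindent\textbf{Comparison with other boosting methods.}
Becker, Forster, Karrenbauer and Lenzen~\cite{BFKL} boosted dual oracles
earlier, and they also need no guess. They use projected gradient descent on a
smooth maximum, which takes a longer analysis. Sherman~\cite{She17} works with
a linear cost approximator, and Li~\cite[Appendix~C]{Li} rederives that result
from a guess and a quoted multiplicative weights theorem. Grunau, Kyng and
Zuzic~\cite{GKZ} improve the dependence on the accuracy to $\eps^{-1}$, but
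they need more than black-box access to the approximator.

\medskip\noindent\textbf{Origin of the ideas.}
Comparing a total weight with one weight is the classical argument for
multiplicative updates~\cite{LW,AHK}, and with the rates used in
Theorem~\ref{thm:guess} our update is the usual normalized one. Unnormalized
updates go back to Winnow~\cite{Lit} and to Kivinen and Warmuth~\cite{KW}.
Querying the oracle on the residual demand is as in~\cite{Zuzic}. Charging
twice for the residual and then routing it recursively is due to
Sherman~\cite{She13,She17}. Our fixed-rate update also resembles the directed
Physarum dynamics~\cite{IJNT}, which use electrical potentials in place of an
oracle. Our contribution is the short proof that results from combining these
ideas, in particular the use of a fixed rate in place of the guess.

\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:boost} contains the
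algorithm and the entire proof. Section~\ref{sec:apps} recalls two standard
oracles to which it applies.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Graph notation.}
Let $G=(V,E)$ be connected and undirected, with $n$ nodes, $m\ge1$ edges and
positive weights $w$. We view each edge as two opposite \emph{arcs} of the same
weight, so there are $2m$ arcs.

\medskip\noindent\textbf{Flows and transshipment.}
A \emph{demand} is a vector $d\in\R^V$ whose entries sum to zero. A \emph{flow}
assigns an amount $f(a)\ge0$ to each arc. It routes the demand $Bf$, the vector
of net outflows, and it has $\cost(f):=\sum_a w(a)f(a)$. We write $\opt d$ for
the least cost of a flow that routes $d$. Flows can be added and scaled, so
$\opt\cdot$ is convex and
\begin{equation}\label{eq:triangle}
  \opt d\le\cost(f)+\opt{d-Bf}\qquad\text{for every flow } f.
\end{equation}
The \emph{slope} of potentials $\phi\in\R^V$ along an arc $a=(x,y)$ is
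$s_a(\phi):=(\phi(x)-\phi(y))/w(a)$. Expanding $Bf$ arc by arc gives
\begin{equation}\label{eq:parts}
  \inner{Bf,\phi}=\sum_a w(a)f(a)\,s_a(\phi).
\end{equation}
We call $\phi$ \emph{feasible} if all its slopes are at most $1$. Opposite arcs
have opposite slopes, so the slopes then lie in $[-1,1]$. By~\eqref{eq:parts},
feasible potentials satisfy $\inner{d,\phi}\le\opt d$ (weak duality).

In the matrix notation of~\cite{Zuzic}, feasibility reads
$\lVert W^{-1}B^T\phi\rVert_\infty\le1$, and flows are signed vectors on edges.
Subtracting the amounts on opposite arcs converts any of our flows to that
form. This preserves $Bf$ and does not increase the cost.

\medskip\noindent\textbf{Algorithmic model.}
As in~\cite{Zuzic}, the \emph{basic vector operations} are assignment,
addition, entrywise application of a scalar function, and multiplication by the
incidence matrix, the diagonal weight matrix, the transpose of the former or
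the inverse of the latter. Computing all slopes takes $O(1)$ of them, and so
does an entrywise product, since $4xy=(x+y)^2-(x-y)^2$. We also count taking
the sum or the maximum of a vector's entries as one operation. (The algorithm
of~\cite{Zuzic} takes two such sums in every round.) A \emph{round} is one
oracle query and $O(1)$ operations. The notation $\tilde O$ hides factors
polylogarithmic in $n$.

\medskip\noindent\textbf{Bounds on the logarithm.}
We use $\ln(1+z)\le z$ for $z>-1$, and $\ln(1+z)\ge z-z^2$ for $|z|\le1/2$. For
the latter, note that $\ln(1+z)-z+z^2$ vanishes at $0$, and that its derivative
$z(1+2z)/(1+z)$ has the sign of $z$ for $z>-1/2$.

\section{A Direct Proof of Boosting}\label{sec:boost}

\begin{definition}[\cite{Zuzic}]
Let $\alpha\ge1$. A \emph{dual-only $\alpha$-approximator} is an oracle that
answers each demand $r$ with feasible potentials $\Apx(r)$ such that
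$\inner{r,\Apx(r)}\ge\opt r/\alpha$.
\end{definition}

Fix such an oracle and a demand $d$. The algorithm below has a starting cost
$g>0$, a step size $0<\eta\le1/2$, a number of rounds $T$, and shrinking rates
$\lambda_t>-1$. The rates may be chosen during the run.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1: shrink and tilt.}
\begin{enumerate}
\item Set $f(a)\gets g/(2m\,w(a))$ on every arc, so that $\cost(f)=g$.
\item For $t=1,\dots,T$:
  \begin{enumerate}
  \item \emph{Shrink:} set $f\gets f/(1+\lambda_t)$, and call this flow $f_t$.
  \item \emph{Query:} set $\psi_t\gets\Apx(d-Bf_t)$.
  \item \emph{Tilt:} set $f(a)\gets f(a)\,(1+\eta\,s_a(\psi_t))$ on every arc.
  \end{enumerate}
\item Let $\psi:=\sum_t\psi_t$. Output $f_*:=\frac1T\sum_t f_t$ and
  $\phi_*:=\psi/\max_a s_a(\psi)$.
\end{enumerate}
\end{minipage}}
\end{center}

If the maximum in the last step is $0$, then $\psi$ is constant and
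$\inner{d,\psi}=0$, and we put $\phi_*:=0$. The flow stays positive throughout,
and $\phi_*$ is feasible by construction.

\begin{lemma}\label{lem:main}
Let $v:=\max\{g,\inner{d,\phi_*}\}$. If $T\ge\eta^{-2}\ln(2mv/g)$, then
\[
  \frac{\eta}{\alpha}\,\opt{d-Bf_*}
  +\frac1T\sum_t\lambda_t\bigl(\cost(f_t)-v\bigr)\;\le\;2\eta^2v .
\]
\end{lemma}

\begin{proof}
Let $h$ be the cost of $f$ after the last round.

\emph{The whole flow.} In round $t$, shrinking lowers the cost by exactly
$\lambda_t\cost(f_t)$. By~\eqref{eq:parts}, tilting raises it by exactly
$\eta\inner{Bf_t,\psi_t}$. The oracle guarantees
$\inner{Bf_t,\psi_t}\le\inner{d,\psi_t}-\opt{d-Bf_t}/\alpha$. Summing over the
rounds gives
\begin{equation}\label{eq:whole}
  \sum_t\Bigl(\frac\eta\alpha\opt{d-Bf_t}+\lambda_t\cost(f_t)\Bigr)
  \;\le\;\eta\inner{d,\psi}+g-h .
\end{equation}

\emph{One arc.} Let $a$ maximize $s_a(\psi)$. The cost paid on $a$ starts at
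$g/(2m)$ and ends at no more than $h$. Hence
\begin{equation}\label{eq:arc}
  \ln\frac{2mh}{g}\;\ge\;\sum_t\ln\frac{1+\eta s_a(\psi_t)}{1+\lambda_t}
  \;\ge\;\eta s_a(\psi)-\eta^2T-\sum_t\lambda_t .
\end{equation}

Now $g\le v$ and $\inner{d,\psi}=\inner{d,\phi_*}\,s_a(\psi)\le v\,s_a(\psi)$.
Insert these into~\eqref{eq:whole}, and bound $\eta s_a(\psi)$
by~\eqref{eq:arc}:
\[
  \sum_t\Bigl(\frac\eta\alpha\opt{d-Bf_t}+\lambda_t(\cost(f_t)-v)\Bigr)
  \;\le\; v\eta^2T+v\ln\frac{2mv}{g}+v\Bigl(\ln\frac hv+1-\frac hv\Bigr).
\]
On the right, the middle term is at most $v\eta^2T$ by assumption, and the last
term is at most $0$. Divide by $T$ and use the convexity of $\opt\cdot$.
\end{proof}

It remains to choose the rates. Holding the cost at $g$ makes the sum in
Lemma~\ref{lem:main} vanish, and this gives the boosting theorem.

\begin{theorem}[{\cite[Lemma~11]{Zuzic}}]\label{thm:guess}
For any $\eps>0$ and $g\ge0$, within
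$\lceil4\eps^{-2}\alpha^2\ln(2m)\rceil$ rounds one can compute either
\begin{enumerate}
\item feasible potentials $\phi_*$ with $\inner{d,\phi_*}\ge g$, or
\item a flow $f_*$ with $\cost(f_*)\le g$ and $\opt{d-Bf_*}\le\eps g$, which
  by~\eqref{eq:triangle} certifies $\opt d\le(1+\eps)g$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $g=0$ or $\eps>\alpha$, one query suffices: either $\Apx(d)$ satisfies
item~1, or $\opt d<\alpha g\le\eps g$ and the zero flow satisfies item~2.

Otherwise run Algorithm~1 with $\eta:=\eps/(2\alpha)$ and
$T:=\lceil\eta^{-2}\ln(2m)\rceil$. At the start of round $t$ choose
$\lambda_t:=\cost(f)/g-1$, so that every $f_t$, and hence $f_*$, has cost $g$.
If $\inner{d,\phi_*}\ge g$, return $\phi_*$. If not, then $v=g$, and
Lemma~\ref{lem:main} reads $\opt{d-Bf_*}\le2\alpha\eta g=\eps g$. Return $f_*$.
\end{proof}

\noindent\textbf{Removing the guess.}
With a constant rate, the sum in Lemma~\ref{lem:main} becomes a multiple of the
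duality gap $\cost(f_*)-v$. The lemma therefore bounds the gap and the residual
together, even when $g$ is only a crude estimate.

\begin{theorem}\label{thm:free}
For any $0<\eps\le1$, within $1+\lceil16\eps^{-2}\alpha^2\ln(2m\alpha)\rceil$
rounds one can compute a flow $f$ and feasible potentials $\phi$ with
\begin{equation}\label{eq:free}
  \cost(f)+2\,\opt{d-Bf}\;\le\;(1+\eps)\inner{d,\phi}.
\end{equation}
In particular, $\inner{d,\phi}\ge\opt d/(1+\eps)$ and
$\opt{d-Bf}\le\eps\opt d$.
\end{theorem}

\begin{proof}
If $d=0$, return zeros. Otherwise run Algorithm~1 with
\[
  g:=\inner{d,\Apx(d)},\qquad \eta:=\frac{\eps}{4\alpha},\qquad
  \lambda_t:=\frac{\eta}{2\alpha},\qquad
  T:=\lceil\eta^{-2}\ln(2m\alpha)\rceil .
\]
Return $f:=f_*$, and let $\phi$ be the better of $\Apx(d)$ and $\phi_*$. Then
$v=\inner{d,\phi}\le\opt d\le\alpha g$, so Lemma~\ref{lem:main} applies.
Multiplying its conclusion by $2\alpha/\eta$ gives~\eqref{eq:free}. The last two
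claims follow because~\eqref{eq:triangle}, \eqref{eq:free} and weak duality give
\[
  \opt d+\opt{d-Bf}\le(1+\eps)\inner{d,\phi}\le(1+\eps)\opt d .\qedhere
\]
\end{proof}

\noindent\textbf{Remark.}
With these parameters, the flow on an arc grows in round $t$ exactly when the
potentials $2\alpha\psi_t$ violate the dual constraint of that arc. Apart from
the oracle, the loop is local: it takes no sum or maximum over the whole graph.

\medskip\noindent\textbf{Reducing the residual error of the primal.}
The factor $2$ in~\eqref{eq:free} already pays for routing the residual demand
at constant accuracy.

\begin{corollary}[{\cite[Corollary~12]{Zuzic}}]\label{cor:residual}
For any $0<\eps\le1/2$ and $C>0$, within
$O\bigl((\eps^{-2}+C\log n)\,\alpha^2\log(2m\alpha)\bigr)$ rounds one can
compute both
\begin{itemize}
\item feasible potentials $\phi$ with
  $\opt d/(1+\eps)\le\inner{d,\phi}\le\opt d$, and
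\item a flow $f$ with $\cost(f)\le(1+\eps)\opt d$ and
  $\opt{d-Bf}\le n^{-C}\opt d$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $f$ and $\phi$ from Theorem~\ref{thm:free}, and repeat the following step
$\lceil C\log_2n\rceil$ times. Apply Theorem~\ref{thm:free} with accuracy $1/2$
to $r:=d-Bf$, and add the resulting flow $f'$ to $f$. Each step at least halves
$\opt{d-Bf}$. Since $\cost(f')+2\opt{r-Bf'}\le\frac32\opt r\le2\opt r$, no step
increases the left side of~\eqref{eq:free}. So~\eqref{eq:free} still holds at
the end, and it bounds the cost.
\end{proof}

\noindent\textbf{Remark.}
The bound $\tilde O(C\eps^{-2}\alpha^2)$ of~\cite{Zuzic} is stated for weights
between $1$ and some $w_{\max}=n^{O(1)}$. For such weights the potentials
$\frac12\sign(r)$ are feasible, and their value is
$\frac12\lVert r\rVert_1\ge\opt r/(nw_{\max})$. We may therefore assume
$\alpha\le nw_{\max}$, and our bound becomes
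$\tilde O((\eps^{-2}+C)\alpha^2)$.

\section{Applications}\label{sec:apps}

We use the same oracle as~\cite{Zuzic}, so the applications given there carry
over. For completeness we recall the two constructions behind them
\cite[Theorems~13 and~15]{Zuzic}. Neither is used in Section~\ref{sec:boost}.

\medskip\noindent\textbf{Spanners and emulators.}
Let $H$ be a graph on $V$ with $\dist_G\le\dist_H\le\beta\dist_G$. Potentials
that are feasible in $H$ become feasible in $G$ after division by $\beta$.
Every demand costs at least as much in $H$ as in $G$, because each edge of $H$
can be replaced by a shortest path of $G$. So an $\alpha$-approximator for $H$,
divided by $\beta$, is an $\alpha\beta$-approximator for $G$.

\medskip\noindent\textbf{Linear cost approximators.}
Suppose a matrix $P$ satisfies $\opt r\le\lVert Pr\rVert_1\le\alpha\opt r$ for
all demands $r$, and put $\Apx(r):=\alpha^{-1}P^T\sign(Pr)$. These potentials
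have value $\lVert Pr\rVert_1/\alpha\ge\opt r/\alpha$. Their slope along
$a=(x,y)$ is at most
$\lVert P(\mathbf 1_x-\mathbf 1_y)\rVert_1/(\alpha w(a))\le1$. A round of
Theorem~\ref{thm:free} then consists of one product with $P$, one with $P^T$,
an entrywise sign, and $O(1)$ arithmetic operations per arc.

\end{document}
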